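\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{Notation}[equation]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Isomorphisms of semi-free Hamiltonian $S^1$-manifolds without the rigidity assumption}
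\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kessler and Wardenski proved that a compact, simply connected, semi-free Hamiltonian $S^1$-manifold of dimension six is determined by data on its fixed points, provided that its reduced spaces are rational and rigid and its interior fixed surfaces lie on one level. We remove rigidity and simple connectivity, and weaken rationality to $b^+=1$, which is automatic unless both extrema are four-dimensional. For fixed surfaces on several levels we give a classification in terms of equivariant cohomology. We also show that with two such levels an additional hypothesis is unavoidable: there are infinitely many isomorphism types with rational reduced spaces that are related by equivariant diffeomorphisms preserving the momentum map, the symplectic class, and the symplectic form near every critical level.
\end{abstract}

\maketitle
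\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A \textbf{Hamiltonian $S^1$-manifold} $(M,\omega,\mu)$ is a symplectic manifold with an effective circle action whose generating vector field $\xi$ satisfies $d\mu=-\omega(\xi,\cdot)$. It is \textbf{semi-free} if the action is free off the fixed point set. In this paper all such manifolds are connected, semi-free and six-dimensional. They are compact, except for some auxiliary ones whose momentum maps are proper onto their images.

\begin{Notation}
We write $(M_t,\omega_t)$ for the reduced space $\mu^{-1}(t)/S^1$. An \textbf{isomorphism over} an interval $I$ is an equivariant symplectomorphism $f\colon\mu_1^{-1}(I)\to\mu_2^{-1}(I)$ with $\mu_2\circ f=\mu_1$. It induces maps $f_t\colon M^1_t\to M^2_t$.

The \textbf{index} of a fixed component is its number of negative weights. An interior (that is, non-extremal) component is a point of index $1$ or $2$, or a surface of index $1$. At an interior critical value $\lambda$, local normal forms make $M_\lambda$ a symplectic four-manifold with an Euler class $e_\lambda$; see Section~\ref{sec:pre}. Conditions on $M_\lambda$ are required to hold for some choice of these normal forms.

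The regular reduced spaces of $M$ differ by blowups and blowdowns, so they share the number $b^+$, which we denote by $b^+(M)$. If an extremal component has dimension less than four, the nearby reduced spaces are projective planes or ruled surfaces, and $b^+(M)=1$.
\end{Notation}

\begin{definition}[\cite{Go11,KW1}]
$M^1$ and $M^2$ have the \textbf{same fixed point data} at an interior critical value $\lambda$ if some symplectomorphism $M^1_\lambda\to M^2_\lambda$ matches the fixed components, their indices, and the classes $e_\lambda$. At an extremal value, one asks for a symplectomorphism of the fixed components that is covered by an isomorphism of their equivariant symplectic normal bundles.
\end{definition}

Gonzalez \cite{Go11} proposed to recover $M$ from such data under a \textbf{rigidity assumption}. Among other things, it requires $\Symp(M_t,\omega_t)\cap\mathrm{Diff}_0(M_t)$ to be connected for every regular $t$. Kessler and Wardenski disproved his statement and established a corrected one \cite[Theorem 1.10]{KW1}. There the manifolds are simply connected, the reduced spaces are rational and rigid, and the interior fixed surfaces lie on one level, at which all components have the same index. Rigidity is a serious restriction. It fails for the monotone five-point blowup of $\CP^2$ \cite{Se08}, and verifying it requires knowledge of symplectic mapping class groups.

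Our main result is that rigidity is not needed.

\begin{theorem}\label{thm:main}
Let $M^1$ and $M^2$ have the same momentum image, with $b^+(M^1)=b^+(M^2)=1$. Suppose that there is a critical value $\lambda_S$, possibly extremal, such that
\begin{enumerate}[\rm(i)]
\item all interior fixed surfaces of $M^1$ and $M^2$ lie at level $\lambda_S$;
\item $M^1$ and $M^2$ have the same fixed point data at $\lambda_S$;
\item they have equally many fixed points of index $1$ at each interior level above $\lambda_S$, and equally many of index $2$ at each interior level below $\lambda_S$.
\end{enumerate}
Then $M^1$ and $M^2$ are isomorphic.
\end{theorem}

This contains all three cases of \cite[Theorem 1.10]{KW1}. It applies to reduced spaces that are arbitrary blowups of $\CP^2$ with arbitrary symplectic forms, and also, for example, to irrational ruled, Enriques and Dolgachev surfaces. Components of different indices may occur at $\lambda_S$.

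As in \cite{KW1}, the proof extends an isomorphism one level at a time. There, rigidity is used to isotope the given isomorphism to one chosen in advance near the next critical level. Here the given isomorphism determines the one at the next level. We transport it along a generic path of almost complex structures, each of which is tamed by forms in all the relevant classes.

\begin{definition}
An interior level $\lambda$ with fixed surfaces $\Sigma_1,\dots,\Sigma_k$ is \textbf{unknotted} if every $k$-tuple of disjoint, connected symplectic surfaces in $M_\lambda$ with the same real homology classes is isotopic to $(\Sigma_1,\dots,\Sigma_k)$ through such tuples. Otherwise it is \textbf{knotted}.
\end{definition}

A level is unknotted if it has no fixed surfaces, if they are all exceptional spheres (Lemma~\ref{lem:spheres}), or if $M_\lambda=\CP^2$ and the surface has degree at most $17$ \cite{ST05}.

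For a fixed surface $\Sigma$ at level $\lambda$ and an interval $[a,\lambda)$ of regular values, let $\Sigma_a\subset M_a$ be the surface of orbits that the gradient flow of $\mu$ carries to $\Sigma$. We say that an isomorphism $f$ over $[a',a]$ \textbf{extends} over $[a',b]$ if, for every small $\tau>0$, some isomorphism over $[a',b]$ agrees with $f$ over $[a',a-\tau]$. The next theorem strengthens \cite[Theorem 1.9]{KW1}.

\begin{theorem}\label{thm:extend}
Assume $b^+(M^1)=b^+(M^2)=1$. Let $f$ be an isomorphism over $[a',a]$, and let $[a,\lambda)$ consist of regular values of both momentum maps, where $a'<a<\lambda$.
\begin{enumerate}[\rm(i)]
\item If $\lambda$ is the maximum of both, then $f$ extends over $[a',\lambda]$.
\item Let $\lambda$ be interior for both and unknotted in $M^2$. Let $\beta$ be a dimension-preserving bijection between the sets of fixed components of index $1$ at level $\lambda$, such that $(f_a)_*[\Sigma_a]=[\beta(\Sigma)_a]$ in real homology for each surface $\Sigma$ among them. Then, for some $\delta>0$, $f$ extends to an isomorphism over $[a',\lambda+\delta]$ that induces $\beta$.
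\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:extend}]
Corollary~\ref{cor:local} gives an isomorphism over a neighborhood of $\lambda_S$. Apply Theorem~\ref{thm:extend} in turn at each value above $\lambda_S$ that is critical for $\mu_1$ or $\mu_2$, until the maximum is reached. Then invert both circle actions and negate both momentum maps. This interchanges interior points of index $1$ and $2$, so the same argument treats the remaining levels.
\end{proof}

\subsection*{Application to equivariant cohomological rigidity}
In the sequel \cite{KW2}, Kessler and Wardenski replace the restriction on the location of the fixed points by a condition on equivariant cohomology. We borrow this idea and combine it with Theorem~\ref{thm:extend}.

For a semi-free action, the equivariant Euler classes of the negative normal bundles are not zero divisors over $\Z$. Kirwan's arguments therefore hold with integer coefficients \cite{Ki84,TW03}. Thus $H^*_{S^1}(M)$ injects into $H^*_{S^1}(M^{S^1})$, and it surjects onto the equivariant cohomology of each regular sublevel set and onto $H^*(M_t)$ for regular $t$.

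\begin{definition}
A \textbf{cohomological equivalence} is a symplectomorphism $\eta$ between the fixed point sets of $M^1$ and $M^2$ that preserves momentum values and indices, and for which $\eta^*$ restricts to an isomorphism $\eta^\#\colon H^*_{S^1}(M^2)\to H^*_{S^1}(M^1)$. An isomorphism $f$ over $I$ is \textbf{compatible} with $\eta$ if $f^*x=\eta^\#x$ in $H^2_{S^1}(\mu_1^{-1}(I))$ for all $x\in H^2_{S^1}(M^2)$.
\end{definition}

Let $\Symp_h$ denote the group of symplectomorphisms that act trivially on homology.

\begin{theorem}\label{thm:coh}
Assume $b^+(M^1)=b^+(M^2)=1$, and let $\eta$ be a cohomological equivalence. Suppose that over a neighborhood of each knotted level of $M^2$ there is an isomorphism compatible with $\eta$. Then $M^1$ and $M^2$ are isomorphic in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $M^2$ has at most one knotted level.
\item $M^1$ is simply connected, and between any two consecutive knotted levels of $M^2$ there is a regular value $s$ for which $\Symp_h(M^1_s)$ is connected.
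\end{enumerate}
\end{theorem}

Only one value of $s$ in each gap is required in (ii). The group is connected for rigid rational surfaces \cite[Section 6]{KW1}, and for generic forms with $c_1\cdot[\omega]>0$ on any rational surface \cite{LLW}.

\begin{proof}[Proof, assuming Theorem~\ref{thm:extend}]
We first show that a compatible isomorphism $f$ over $[a',a]$ extends compatibly over the next critical level $\lambda$, if that level is interior and unknotted.

Let $\Sigma\subset M^1$ be a fixed surface at level $\lambda$. Lift $y\in H^2(M^2_a)$ to $x\in H^2_{S^1}(M^2)$. Some class vanishes below level $\lambda$ and restricts on $\eta(\Sigma)$ to the equivariant Euler class of the negative normal line bundle. Subtracting a multiple of it, we arrange that $x$ restricts to zero at the points of $\eta(\Sigma)$. Then $x|_{\eta(\Sigma)}$ is an ordinary cohomology class, and restriction to the stable manifolds gives
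\[
\langle y,[\eta(\Sigma)_a]\rangle=\langle x,[\eta(\Sigma)]\rangle=\langle\eta^\#x,[\Sigma]\rangle=\langle f_a^*y,[\Sigma_a]\rangle .
\]
So Theorem~\ref{thm:extend}(ii) applies with $\beta$ induced by $\eta$. For the extended $f$ and any $x\in H^2_{S^1}(M^2)$, the class $f^*x-\eta^\#x$ vanishes over $[a',a]$ and on the components of index $1$ at level $\lambda$. By the Thom isomorphism, such a class of degree two is zero. Hence the extension is compatible. Inverting the actions gives the same statement for extending downward.

Suppose that there is no knotted level. The image under $\eta^\#$ of the equivariant Thom class of the minimum of $M^2$ vanishes on all non-minimal fixed components. Its restriction to the minimum of $M^1$ is therefore divisible by the equivariant Euler class of the normal bundle. The two Euler classes are monic polynomials of the same degree in the generator of $H^2(BS^1)$, so $\eta$ matches them. Thus $\eta$ matches the first Chern classes, which classify these normal bundles. The equivariant neighborhood theorem extends $\eta$ to a compatible isomorphism near the minimum, and we extend that up to the maximum. If there is exactly one knotted level, we start there and extend in both directions.

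In case (ii), extend from each knotted level to the adjacent values $s$, using also Corollary~\ref{cor:regular}, or to the extrema. The reduced spaces are simply connected \cite{Li03}. By compatibility and Kirwan surjectivity, the two maps obtained at a value $s$ differ by an element of $\Symp_h(M^1_s)$. They are therefore symplectically isotopic, and Lemma~\ref{lem:glue} joins the pieces.
\end{proof}

It is natural to hope that Theorem~\ref{thm:coh} holds without (i) or (ii), at least for rational reduced spaces. This is false, already with two levels of fixed spheres.

\begin{theorem}\label{thm:example}
There are simply connected Hamiltonian $S^1$-manifolds $N^n$, $n\in\Z$, with the following properties.
\begin{enumerate}[\rm(i)]
\item All reduced spaces are diffeomorphic to $\CP^2\#7\overline{\CP^2}$. There are two interior critical levels, and the fixed set at each consists of four spheres.
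\item Any two of the $N^n$ are related by an equivariant diffeomorphism that preserves the momentum map and the symplectic class, and is an isomorphism over a neighborhood of every critical value.
\item The $N^n$ represent infinitely many isomorphism types.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not know whether Theorem~\ref{thm:main} holds when $b^+>1$. An embedded ball in a closed symplectic four-manifold $B$ determines a symplectic cut of $B\times T^*S^1$ with minimum $B$, one interior fixed point, and the corresponding blowup of $B$ as maximum. The theorem for all $b^+$ would thus imply that the blowup of any $B$ is determined up to symplectomorphism by its size. To our knowledge this is open.
\end{remark}

\noindent\textbf{The structure of the paper.}
Section~\ref{sec:example} proves Theorem~\ref{thm:example}. Section~\ref{sec:pre} presents a critical level as a symplectic cut of a regular one. Section~\ref{sec:lift} passes from maps of reduced spaces to isomorphisms. Section~\ref{sec:paths} provides the substitute for rigidity, and Section~\ref{sec:extend} proves Theorem~\ref{thm:extend}. We use the basic theory of $J$-holomorphic curves in dimension four as in \cite{MS12,We18}.

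\section{Infinitely many manifolds with the same local and cohomological data}\label{sec:example}

For closed symplectic surfaces, possibly disconnected, write $\Sigma\sim\Sigma'$ if they are isotopic through symplectic surfaces.

\subsection*{Four spheres that a symplectomorphism moves out of their isotopy class}

Let $r\colon\CP^1\to\CP^1$ be a rational map of degree two for which $0,\infty,1$ are regular values, with
\[
r^{-1}(0)=\{x_1,x_2\},\qquad r^{-1}(\infty)=\{x_3,x_4\},\qquad r^{-1}(1)=\{x_5,x_6\}.
\]
Let $(B,J_0)$ be the blowup of $\CP^1\times\CP^1$ at the six points $(x_i,r(x_i))$. Denote the exceptional classes by $E_i$, and the fiber class of the first projection by $F$. The proper transforms $\Sigma_0,\Sigma_\infty,\Sigma_1$ of the spheres $\CP^1\times\{0\}$, $\CP^1\times\{\infty\}$, $\CP^1\times\{1\}$ and the proper transform $\Sigma_r$ of the graph of $r$ are disjoint spheres of self-intersection $-2$. Let $\Sigma$ be their union.

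Move $x_5$ along a loop that avoids the other $x_i$ and along which $r$ winds once around $0$. Moving the blowup point $(x_5,1)$ accordingly gives a family of complex surfaces over a circle. The class $c_1$ is ample on every fiber of the first projection, so $c_1+k\PD(F)$ is ample on all members of the family for a large integer $k$. Choose a smooth family of K\"ahler forms in this class, and let $\omega$ be the form on $B$. It is integral, and
\[
\omega(E_i)=\omega(F-E_i)=1.
\]
Moser's method gives a monodromy $\varphi\in\Symp_h(B,\omega)$. The loop is contractible among ordered configurations of six points in $\CP^1\times\CP^1$, so $\varphi$ is smoothly isotopic to the identity.

The construction of $q$ below adapts Seidel's detection of symplectic mapping classes by configurations of points on a sphere \cite{Se08}. What we need in addition is its vanishing on the stabilizer of $\Sigma$.

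\begin{lemma}\label{lem:q}
There is a homomorphism $q\colon\Symp_h(B,\omega)\to\Z$ such that $q(\varphi)=\pm1$, and $q(\psi)=0$ whenever $\psi(\Sigma)\sim\Sigma$.
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the contractible space of $\omega$-compatible almost complex structures, and let $J\in\mathcal J$.

\emph{Step 1: the fibers.} The exceptional classes $E_i$ and $F-E_i$ have minimal area, so each has a unique embedded $J$-holomorphic representative. Let $D_i$ be the union of these two spheres. By positivity of intersections, the $D_i$ are disjoint and $F\cdot C\ge0$ for every irreducible curve $C$. Call $C$ \emph{vertical} if $F\cdot C=0$. A vertical curve either lies in some $D_i$ or misses all of them. In the second case its class is orthogonal to $F$ and to all $E_i$, hence is a positive multiple of $F$. So a stable genus zero curve in class $F$ is one of the $D_i$ or, by adjunction, an embedded sphere. One such curve passes through each point, since the Gromov--Witten invariant is $1$, and only one, since $F\cdot F=0$. We call these curves fibers.

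\emph{Step 2: a section.} The class $A=[\Sigma_0]+E_1=[\CP^1\times\mathrm{pt}]-E_2$ is exceptional, so it is represented by a stable genus zero curve. Since $A\cdot F=1$, any $J$-holomorphic cycle in class $A$ has exactly one non-vertical component $T$. It meets each fiber once and is therefore embedded.

We claim that $T$ depends only on $J$. Let $G_i\in\{E_i,F-E_i\}$ be the class with $A\cdot G_i=0$. The class $A-[T]$ is a sum of classes of vertical curves, and $T\cdot G_i\in\{0,1\}$. Hence
\[
[T]=A-nF-\sum_{i\in I}G_i,\qquad n\ge0,\quad I\subset\{1,\dots,6\}.
\]
Two such components satisfy $T\cdot T'=-1-n-n'-|I\cap I'|<0$, so they coincide.

The points $x_i(J)=T\cap D_i$ on the sphere $T$ define an element $m(J)$ of the moduli space $\mathcal M_{0,6}$ of six distinct ordered points on $\CP^1$. The map $m$ is $\Symp_h$-invariant. It is also continuous. Indeed, if $J_\nu\to J$, any Gromov limit of the marked spheres $T(J_\nu)$ consists of $T(J)$ and vertical trees, by the claim. Its $i$-th marked point lies in $D_i$. A vertical tree meeting $D_i$ is contained in $D_i$, so it is attached at $x_i(J)$. The limit therefore stabilizes to $m(J)$.

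\emph{Step 3: the homomorphism.} Define $R\colon\mathcal M_{0,6}\to\C^*$ by $R=\rho(x_5)/\rho(x_6)$, where $\rho$ is any rational function with divisor $x_1+x_2-x_3-x_4$. Let $q(\psi)$ be the winding number of $R\circ m$ along a path from $J_0$ to $\psi_*J_0$. This is a well-defined homomorphism, because $\mathcal J$ is contractible and $m$ is invariant. In each member of the family defining $\varphi$, the curve $T$ projects biholomorphically to the first factor. So $m$ traces the chosen loop, and $q(\varphi)=\pm1$.

\emph{Step 4: vanishing.} Let $\Sigma^s$ be an isotopy of symplectic surfaces from $\Sigma$ to $\psi(\Sigma)$. It respects the four components, as their classes are distinct. Choose a path $J_s\in\mathcal J$ from $J_0$ to $\psi_*J_0$ for which $\Sigma^s$ is $J_s$-holomorphic. By Step 2, $T(J_s)=\Sigma^s_0$.

Each of the four components of $\Sigma^s$ meets each fiber once, making it a stable curve with four marked points. The modulus of the fiber through a point defines
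\[
u_s\colon\Sigma_0^s\to\overline{\mathcal M}_{0,4}=\CP^1,
\]
normalized so that $u_0=r$. By Gromov compactness and uniqueness of the fibers, $u_s(z)$ is continuous in $(s,z)$. The preimages of $0$, $\infty$ and $1$ are $\{x_1,x_2\}$, $\{x_3,x_4\}$ and $\{x_5,x_6\}$, where now $x_i=x_i(J_s)$. The local degrees at these points do not depend on $s$, so they equal $1$.

Let $\rho_s$ be as in Step 3. The function $u_s/\rho_s$ from $\Sigma^s_0\smallsetminus\{x_1,\dots,x_4\}$ to $\C^*$ has winding number zero at each puncture. It therefore has a continuous logarithm $\ell_s$. Since $u_s(x_5)=u_s(x_6)$, the number $\ell_s(x_6)-\ell_s(x_5)$ is a logarithm of $R(m(J_s))$, and it is continuous in $s$. It vanishes for $s=0,1$, where $u_s/\rho_s$ is constant. Thus $q(\psi)=0$.
\end{proof}

\subsection*{The six-manifolds}

\begin{example}\label{ex:N}
Give $B\times S^1\times\R$ the form $\omega+dt\wedge d\theta$ and the momentum map $t$. On a standard neighborhood of $\Sigma$, let $h\geq0$ be the function that vanishes on $\Sigma$ and generates the rotation of the normal disks. Put $h_n=h\circ\varphi^{-n}$. For a small $\delta>0$, independent of $n$, let $N^n$ be the result of the symplectic cuts \cite{Le95} that discard
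\[
\{h<-1-t\},\qquad\{h_n<t-1\},\qquad\{|t|>1+\delta\}.
\]
Thus $N^n$ is the equivariant blowup of $B\times S^2$ along $\Sigma$ over one pole and along $\varphi^n(\Sigma)$ over the other. Its reduced spaces are diffeomorphic to $B$, and equal $(B,\omega)$ for $|t|<1$. Its interior fixed set consists of $\Sigma$ at level $-1$ and $\varphi^n(\Sigma)$ at level $1$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Part (i) holds by construction. For (ii), choose a smooth family of diffeomorphisms $\varphi_t$ equal to the identity for $t\le-1/2$ and to $\varphi$ for $t\ge1/2$. The map $(p,\theta,t)\mapsto(\varphi_t^n(p),\theta,t)$ induces an equivariant diffeomorphism $N^0\to N^n$ that is an isomorphism for $|t|>1/2$. It changes the symplectic form by the pullback of a closed, compactly supported form on $B\times(-1,1)$. This change is exact, since $H^2_c(B\times(-1,1);\R)=H^1(B;\R)=0$.

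For (iii), we claim that every isomorphism $g\colon N^n\to N^{n'}$ satisfies
\begin{equation}\label{eq:g0}
g_0(\Sigma)\sim\Sigma\qquad\text{and}\qquad g_0(\varphi^n\Sigma)\sim\varphi^{n'}\Sigma .
\end{equation}
Let $S^n\subset N^n$ be the closure of $\varphi^n(\Sigma)\times S^1\times(0,1)$. The invariant symplectic submanifolds $g(S^n)$ and $S^{n'}$ are tangent along the fixed set at level $1$, since both are tangent to the sum of the weight spaces $0$ and $-1$. Near this set, $g(S^n)$ is thus the graph of an equivariant section of the normal bundle of $S^{n'}$ that vanishes there together with its derivative. Scaling the section to zero gives, near the fixed set, a family of invariant symplectic submanifolds on which $\mu$ has a nondegenerate maximum along that set. Reducing them shows that $g_t(\varphi^n\Sigma)\sim\varphi^{n'}\Sigma$ for $t<1$ close to $1$. The maps $g_t$, $|t|<1$, form a path in $\Symp(B,\omega)$. This proves the second relation in \eqref{eq:g0}, and level $-1$ gives the first in the same way.

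Suppose that infinitely many $N^n$ are isomorphic to a fixed one. Since $b^+(B)=1$, only finitely many isometries of $H^2(B;\Z)$ fix $[\omega]$. Composing two of the isomorphisms, we obtain $g\colon N^n\to N^{n'}$ with $n\ne n'$ and $g_0\in\Symp_h(B,\omega)$. By \eqref{eq:g0} and Lemma~\ref{lem:q},
\[
q(g_0)=0=q(\varphi^{-n'}g_0\varphi^n),
\]
so $n=n'$, a contradiction.
\end{proof}

\section{Preliminaries: opening a critical level}\label{sec:pre}

We begin with two standard lemmas.

\begin{lemma}\label{lem:nbhd}
Let $Z$ be a closed symplectic submanifold of a symplectic manifold. The following hold, also smoothly in a parameter.
\begin{enumerate}[\rm(1)]
\item An isotopy of $Z$ through symplectic submanifolds is induced by a Hamiltonian isotopy supported near its track.
\item Let $k$ be a germ of a symplectomorphism along $Z$ that fixes $Z$ pointwise. Suppose that its normal derivative is homotopic to the identity through symplectic bundle automorphisms. Then $k$ agrees near $Z$ with the end of a Hamiltonian isotopy supported in any given neighborhood of $Z$.
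\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use Hamiltonians that vanish on the moving submanifold and whose differentials along it are dual to its symplectically normal velocity. For (2), join the identity to $k$ through germs that fix $Z$ and are symplectic at the points of $Z$. Make them symplectic by the relative Moser argument. The generating closed one-forms vanish along $Z$, so they are exact near $Z$. Cut off their primitives.
\end{proof}

\begin{lemma}[\cite{Gr85,Mc90}; see also \cite{We18}]\label{lem:spheres}
Let $B$ be a closed symplectic four-manifold.
\begin{enumerate}[\rm(1)]
\item Two tuples of disjoint exceptional spheres with the same real homology classes are isotopic through such tuples.
\item Two $S^2$-bundle structures on $B$ with homologous symplectic fibers are isotopic through such structures.
\item The symplectomorphism group of $\CP^2$ is connected.
\end{enumerate}
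\end{lemma}

For (1) and (2), one follows the holomorphic spheres along a generic path between almost complex structures adapted to the two ends. In (2) no fiber breaks, since $b_2=2$ leaves no exceptional class orthogonal to the fiber class.

We now recast the description of a critical level in \cite{GS89}, \cite[Section 3.2]{Mc09} and \cite{Go11} in terms of symplectic cuts. Let $F$ be a fixed component of index $1$ at level $\lambda$; a four-dimensional maximum is allowed. A neighborhood of $F$ is modeled on a sum $L\oplus V$ of Hermitian bundles of weights $-1$ and $1$, where $L$ is a line bundle. For $(z_-,z_+)\in L\oplus V$ put $x=|z_-|^2/2$ and $h=|z_+|^2/2$. Then
\begin{equation}\label{eq:model}
\omega=\omega_F+d(x\alpha_-)+d(h\alpha_+),\qquad \mu=\lambda-x+h,
\end{equation}
where $\alpha_\pm$ are the angular forms of unitary connections.

Write $z_-=\sqrt{2x}\,u$ with $|u|=1$. In the variables $(u,x,z_+)$, the formulas \eqref{eq:model} make sense for small $x$ of either sign, and they define a \emph{free} Hamiltonian $S^1$-manifold. For small $\eps>0$, delete $\{z_-=0\}$ from $\{\mu<\lambda+\eps\}$ and glue in this free model. We say that the result $\widehat M$ is obtained by \textbf{opening} $F$. It has the following properties.
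\begin{itemize}
\item It equals $M$ below level $\lambda$ and has the same orbit space at level $\lambda$.
\item It contains the invariant symplectic submanifold $Z=\{z_+=0\}$. For $t$ near $\lambda$, the function $h$ generates a circle action near $Z_t\subset\widehat M_t$ with fixed set $Z_t\cong F$ and all normal weights equal to $1$.
\item $M$ is recovered as the symplectic cut that discards $\{h<\mu-\lambda\}$.
\end{itemize}
An isolated point of index $2$ is opened in the same way, with $z_-$ and $z_+$ interchanged. The cut then discards $\{h<\lambda-\mu\}$.

Opening all components at an interior level $\lambda$ gives a free Hamiltonian $S^1$-manifold $\overline M$ over a neighborhood of $\lambda$. The symplectic structure of $M_\lambda$ and the class $e_\lambda$ are those of $\overline M_\lambda$. Near a fixed surface the normal coordinate on $M_\lambda$ is $z_-\otimes z_+/|z_-|$, and $|z_-|=|z_+|$. So the structure of $M_\lambda$ is unchanged when the action is inverted.

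A smooth family of functions on the reduced spaces is an invariant function upstairs, and its flow consists of automorphisms. Hamiltonian isotopies of reduced spaces that are supported away from fixed points can therefore be lifted, and cut off by a function of $\mu$.

\begin{lemma}\label{lem:close}
Let $\widehat M^i$ be obtained by opening some components at an interior level $\lambda$. Let $\hat g\colon\widehat M^1\to\widehat M^2$ be an isomorphism over a neighborhood of $\lambda$, such that $\hat g_\lambda$ maps the opened components bijectively to one another and preserves their indices. After a modification supported over an arbitrarily small neighborhood of $\lambda$, the map $\hat g$ induces an isomorphism $M^1\to M^2$ over a smaller neighborhood, with the same bijection of the opened components.
\end{lemma}

\begin{proof}
For $t$ near $\lambda$, the submanifolds $\hat g_t(Z^1_t)$ and $Z^2_t$ are $C^1$-close. They are thus joined by isotopies of symplectic submanifolds that depend smoothly on $t$. By Lemma~\ref{lem:nbhd}(1), we may assume that they are equal.

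The circle actions generated by $h^1\circ\hat g_t^{-1}$ and $h^2$ define two compatible complex structures on the normal bundle of $Z^2_t$. Polar decomposition conjugates them by a symplectic automorphism that is canonically homotopic to the identity. By the equivariant neighborhood theorem, the actions are conjugate by germs as in Lemma~\ref{lem:nbhd}(2), smoothly in $t$. After a second modification, we therefore have $h^2\circ\hat g=h^1$ near the part of $Z^1$ at level $\lambda$. Over a small enough interval around $\lambda$ the cuts take place in this region, so $\hat g$ descends to them.
\end{proof}

\begin{corollary}\label{cor:local}
If $M^1$ and $M^2$ have the same fixed point data at $\lambda$, they are isomorphic over a neighborhood of $\lambda$.
\end{corollary}

\begin{proof}
For extremal $\lambda$ this is the equivariant neighborhood theorem. Otherwise, the given map $\overline M{}^1_\lambda\to\overline M{}^2_\lambda$ preserves Euler classes, so it lifts to the level sets. The equivariant coisotropic neighborhood theorem extends the lift to an isomorphism $\overline M{}^1\to\overline M{}^2$ near level $\lambda$. Apply Lemma~\ref{lem:close}.
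\end{proof}

\section{Lifting maps of reduced spaces to isomorphisms}\label{sec:lift}

The arguments here develop those of \cite[Section 4]{KW1}. Adapting the terminology there, we call a diffeomorphism $\psi\colon(B,\omega)\to(B',\omega')$ \textbf{almost symplectic} if all forms on the segment from $\omega$ to $\psi^*\omega'$ are nondegenerate. Recall that an invariant two-form $\Omega$ with $\Omega(\xi,\cdot)=-d\mu$ is nondegenerate at a regular point of $\mu$ exactly when its reduced form is.

\begin{lemma}\label{lem:lift}
Let $f$ be an isomorphism over $[a',a]$, with $a$ regular, and let $W^i=\mu_i^{-1}([a,b])$. Assume that the fixed set $F$ of $W^1$ is empty, or consists of points of index $2$ on one level in $(a,b)$, or is a maximum of dimension less than four. Let $\Phi\colon W^1/S^1\to W^2/S^1$ be a level-preserving homeomorphism such that
\begin{enumerate}[\rm(1)]
\item off the fixed sets, $\Phi$ is a diffeomorphism and each $\Phi_t$ is almost symplectic;
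\item near $F$, it is induced by an equivariant diffeomorphism $g$ with $g^*\omega^2=\omega^1$ at the points of $F$;
\item $\Phi_a$ is isotopic to $f_a$ through symplectomorphisms.
\end{enumerate}
Then $f$ extends over $[a',b]$.
\end{lemma}

\begin{proof}
Trivialize both orbit spaces near level $a$. Concatenate the maps $f_t$ for $t\in[a-\tau,a]$, the isotopy in (3), and the maps $\Phi_t$ for $t\in[a,a+\tau]$. Reparametrize the result smoothly by $[a-\tau,a+\tau]$, without change near the ends. For small $\tau$, these maps are $C^1$-close to a fixed compact family of symplectomorphisms at level $a$, so they are almost symplectic. After lowering $a$, we may thus assume that $\Phi$ is induced by $f$ near level $a$.

Put $Q=(W^1\smallsetminus F)/S^1$. The unstable manifolds of the points of index $2$ give arcs of codimension four in $Q$, and their complement flows down onto $M^1_a$. Hence $H^2(Q,M^1_a;\Z)=0$. So $\Phi$ lifts to an isomorphism $G$ of circle bundles over $Q$ that equals $f$ near level $a$.

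On a punctured tubular neighborhood of $F$ we have $G=u\cdot g$ for an invariant $S^1$-valued function $u$. The orbit space of this punctured neighborhood is homotopy equivalent to a bundle of complex projective spaces over $F$. Thus $u$ is homotopic to a function pulled back from $F$, and we may modify $G$ so that $u$ equals this function near $F$. Then $G$ extends to an equivariant diffeomorphism $W^1\to W^2$ that is symplectic at the points of $F$.

The forms $\Omega_s=(1-s)\omega^1+sG^*\omega^2$ are now symplectic. They have momentum map $\mu_1$ and agree near level $a$. All Morse--Bott indices in $W^1$ are at least four, so $H^2(W^1,\mu_1^{-1}(a);\R)=0$. Therefore $\Omega_1-\Omega_0=d\gamma$ for an invariant one-form $\gamma$ that vanishes near level $a$. The function $\gamma(\xi)$ has differential $-(\Omega_1-\Omega_0)(\xi,\cdot)=0$, so it is zero. Consequently the Moser vector field of $\gamma$ is tangent to the compact level sets. Composing $G$ with its time-one flow gives the required isomorphism.
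\end{proof}

\begin{lemma}\label{lem:glue}
Let $f$ and $g$ be isomorphisms over $[a',a]$ and $[a,b]$, where $a$ is regular and $M^1_a$ is simply connected. If $f_a$ and $g_a$ are symplectically isotopic, then some isomorphism over $[a',b]$ agrees with $f$ and $g$ outside a small neighborhood of level $a$.
\end{lemma}

\begin{proof}
Interpolate over $[a-\tau,a+\tau]$ as in the previous proof. Maps $M^1_a\to S^1$ are null-homotopic, so the interpolation has a lift $G$ that agrees with $f$ and $g$ near the two ends. The form $G^*\omega^2-\omega^1$ is pulled back from a closed, compactly supported form on $M^1_a\times(a-\tau,a+\tau)$. That form has a compactly supported primitive, because $H^1(M^1_a;\R)=0$. Apply Moser's method with this primitive.
\end{proof}

\section{Paths of symplectic forms when $b^+=1$}\label{sec:paths}

In this section $B$ is a closed, connected, oriented four-manifold with $b^+=1$. For an almost complex structure $J$, let $\K(J)\subset H^2(B;\R)$ be the open convex cone of classes of symplectic forms that tame $J$. Put $d(A)=A\cdot A+c_1(A)$. We use two known results. The first combines Taubes' theorem with the wall-crossing formula and Gromov compactness.

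\begin{theorem}[{\cite{Ta00}, \cite[Lemma 2.3, Theorem 2.9, Lemma 3.3]{LL01}}]\label{thm:taubes}
Let $\omega$ be a symplectic form on $B$. Let $A\in H_2(B;\Z)$ be a nonzero class with $d(A)\ge b_1(B)$, with $\omega(A)>-c_1\cdot[\omega]$, and with $A\cdot E\ge0$ for all exceptional classes $E$. Choose $(d(A)-b_1)/2$ points, and $b_1$ loops that represent a basis of $H_1(B;\Z)/\mathrm{torsion}$. For every $\omega$-compatible $J$, some $J$-holomorphic cycle $\sum m_jC_j$ in class $A$ meets all these points and loops.
\end{theorem}

\begin{lemma}[{Tame inflation, \cite{Mc01}, \cite[Lemma 1.1]{CPP}}]\label{lem:inflate}
If $C$ is a closed, connected, embedded $J$-holomorphic curve with $C\cdot C\ge0$, then $\K(J)+t\PD[C]\subset\K(J)$ for all $t\ge0$.
\end{lemma}

Appendix~\ref{app} contains a short proof of the lemma. The next proposition is a form of the argument by which McDuff turns deformations into isotopies \cite{Mc98}.

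\begin{proposition}\label{prop:cone}
Let $\zeta_u$, $u\in[0,1]$, be a smooth path of symplectic forms on $B$. Let $\mathcal C$ be the set of classes of the forms joined to $\zeta_0$ by paths of symplectic forms. For a generic path of $\zeta_u$-compatible structures $J_u$ with prescribed ends,
\[
\mathcal C\subset\K(J_u)\qquad\text{for all }0<u<1.
\]
This remains true if the $J_u$ are required to be standard on finitely many disjoint closed balls, or blowups of balls at their centers.
\end{proposition}

\begin{proof}
A simple closed curve either leaves the region where $J_u$ is prescribed, or is one of the exceptional spheres in that region, which are regular of index zero. So for a generic path, the tuples $(u,C_1,\dots,C_k)$ with $0<u<1$ and distinct simple connected $J_u$-curves $C_j$ form countably many manifolds, of dimensions $1+\sum\ind C_j$. By adjunction,
\[
\ind C_j=d([C_j])-2\delta_j=2(C_j\cdot C_j+1-g_j-2\delta_j),
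\]
where $g_j$ is the genus and $\delta_j\geq0$ vanishes exactly when $C_j$ is embedded. The indices are even, so they are nonnegative. In particular, every curve of negative square is an exceptional sphere.

Fix $u$ and a rational class $\mathfrak a\in\mathcal C$. Then $\mathfrak a^2>0$ and, as $b^+=1$, also $\mathfrak a\cdot[\zeta_u]>0$. Exceptional classes persist under deformation, so $\mathfrak a$ is positive on them. Thus Theorem~\ref{thm:taubes} applies to an integral class $A$ dual to a large multiple of $\mathfrak a$. Choose the points and loops transverse to the evaluation maps of all the manifolds above, and let $\sum m_jC_j$ be the resulting $J_u$-holomorphic cycle. A point imposes two conditions and a loop imposes one. Hence $d(A)\le1+\sum\ind C_j$, and by parity
\begin{equation}\label{eq:count}
d(A)\le\sum_j\bigl(d([C_j])-2\delta_j\bigr).
\end{equation}

Write $A=P+D$, where $D$ collects the exceptional spheres with their multiplicities. These have $d=0$. For every other component,
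\[
d(m[C_j])=m\,d([C_j])+m(m-1)\,C_j\cdot C_j\ge d([C_j]).
\]
Positivity of intersections now gives $d(P)\ge\sum_jd([C_j])$, and
\[
d(A)=d(P)+P\cdot D+A\cdot D+c_1(D)\ge\sum_jd([C_j])+c_1(D).
\]
If $D\neq0$ then $c_1(D)>0$. So \eqref{eq:count} forces $D=0$ and $\delta_j=0$ for all $j$. Every $C_j$ is therefore embedded and of nonnegative square.

By Lemma~\ref{lem:inflate}, $[\zeta_u]+t\mathfrak a\in\K(J_u)$ for all $t\geq0$, so $\mathfrak a$ lies in the closure of $\K(J_u)$. Rational classes are dense in the open set $\mathcal C$. Hence $\mathcal C$ lies in the interior of this closure, which equals $\K(J_u)$ by convexity.
\end{proof}

We combine this with the convexity of the set of taming forms, as is done in \cite{Mc01} and \cite[Lemma 2.3]{LN}.

\begin{lemma}\label{lem:square}
Let $\omega^1_t$ and $\omega^2_t$, $t\in[a,b]$, be smooth paths of symplectic forms on $B$ with $\omega^1_a=\omega^2_a$ and $[\omega^1_t]=[\omega^2_t]$. Let $J_{s,t}$ be a continuous family over $[0,1]\times[a,b]$ with $[\omega^1_t]\in\K(J_{s,t})$. Suppose that $\omega^1_t$ tames $J_{0,t}$, that $\omega^2_t$ tames $J_{1,t}$, and that $\omega^1_a$ tames each $J_{s,a}$. Then there is a smooth family of symplectic forms $\omega_{s,t}$ taming $J_{s,t}$, with
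\[
[\omega_{s,t}]=[\omega^1_t],\qquad\omega_{0,t}=\omega^1_t,\qquad\omega_{1,t}=\omega^2_t,\qquad\omega_{s,a}=\omega^1_a .
\]
\end{lemma}

\begin{proof}
Taming is an open condition. Near the three prescribed sides, use $(1-s)\omega^1_t+s\omega^2_t$. Near any other point $(s_0,t_0)$, use $\nu+\omega^1_t-\omega^1_{t_0}$, where $\nu$ tames $J_{s_0,t_0}$ and has class $[\omega^1_{t_0}]$. Combine these by a partition of unity on the rectangle.
\end{proof}

\begin{corollary}\label{cor:regular}
Assume $b^+(M^i)=1$, and let $[a,b]$ consist of regular values in both momentum images. Then every isomorphism $f$ over $[a',a]$ extends over $[a',b]$.
\end{corollary}

\begin{proof}
Use $f_a$ and gradient flows to identify both orbit spaces over $[a,b]$ with $B\times[a,b]$. Then $\omega^1_a=\omega^2_a$. Since $f_a$ preserves Euler classes, the Duistermaat--Heckman formula gives $[\omega^1_t]=[\omega^2_t]$.

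Let $\rho\colon[0,1]\to[a,b]$ be a smooth increasing homeomorphism whose derivatives all vanish at $0$. Put $\zeta_{-u}=\omega^1_{\rho(u)}$ and $\zeta_u=\omega^2_{\rho(u)}$, and choose a generic compatible path $J_u$, $u\in[-1,1]$. By Proposition~\ref{prop:cone}, the family
\[
J_{s,t}=J_{(2s-1)\rho^{-1}(t)}
\]
satisfies the hypotheses of Lemma~\ref{lem:square}. Apply Moser's method to $\omega_{s,t}$ in the variable $s$, with the primitives given by Hodge theory. We obtain a smooth family of diffeomorphisms $\Phi_t$ with $\Phi_t^*\omega^2_t=\omega^1_t$ and $\Phi_a=\mathrm{id}$. Lemma~\ref{lem:lift} finishes the proof.
\end{proof}

\section{Crossing a critical level}\label{sec:extend}

We now prove Theorem~\ref{thm:extend}. By Corollary~\ref{cor:regular}, we may take $a$ as close to $\lambda$ as we like. By the Duistermaat--Heckman formula, $f_a$ identifies $[\omega^1_t]$ with $[\omega^2_t]$ for all $t\in[a,\lambda)$.

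\subsection*{Case I: the maximum}
The volume of $M^i_t$ vanishes at $\lambda$ to order $0$, $1$ or $2$, according as the maximal component has dimension $4$, $2$ or $0$. So the two maxima have the same dimension.

If the dimension is $4$, open both maxima, extend $f$ past $\lambda$ by Corollary~\ref{cor:regular}, and cut at $\lambda$. If it is $0$, the normal form gives an isomorphism $g$ over $[a,\lambda]$. By Lemma~\ref{lem:spheres}(3), $g_a$ is symplectically isotopic to $f_a$, and Lemma~\ref{lem:lift} applies.

Suppose that the maxima are surfaces, with normal bundles $V^i$. In the normal form, the reduced spaces over $[a,\lambda)$ are the projective bundles $\mathbb P(V^i)$, and
\[
\omega^i_t=\theta\,\omega^i_a+(1-\theta)\sigma^i,\qquad\theta=\frac{\lambda-t}{\lambda-a},
\]
where $\sigma^i$ is the pullback of the area form of the maximum. We have $f_a^*[\sigma^2]=[\sigma^1]$. The fiber classes are primitive, so $f_a$ matches them, and the maxima have equal areas.

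By Lemma~\ref{lem:spheres}(2), there is an isotopy $\chi_s\colon\mathbb P(V^1)\to\mathbb P(V^2)$ from $\chi_0=f_a$ to a fiber-preserving map, such that each $\zeta_s=\chi_s^*\omega^2_a$ is positive on the fibers. Prolong it through fiber-preserving maps, using Moser's theorem on the base and Smale's theorem $\mathrm{Diff}^+(S^2)\simeq\mathrm{SO}(3)$ on the fibers. We may then assume that $\chi_1^*\sigma^2=\sigma^1$ and that $\chi_1$ is projective unitary on each fiber.

The fiberwise unitary lifts of $\chi_1$ form a circle bundle over the base. Its pullback to $\mathbb P(V^1)$ is trivial, because $\chi_1$ preserves Euler classes. Pullback is injective on $H^2$, so the bundle itself is trivial. Thus $\chi_1$ is induced by a unitary bundle map $g\colon V^1\to V^2$. This map preserves momentum maps and is symplectic at the points of the zero section.

Choose a cutoff function $\kappa(t)$ that equals $1$ near $\lambda$, and put
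\[
\omega_{s,t}=(1-\theta)\sigma^1+\theta\Bigl((1-\kappa)\zeta_s+\kappa\bigl((1-s)\zeta_0+s\zeta_1\bigr)\Bigr).
\]
For fixed $t$ these forms are cohomologous, and they run from $\omega^1_t$ to $\chi_1^*\omega^2_t$. The form $\zeta$ in the large parentheses is positive on the fibers, and
\[
\omega_{s,t}^2=2\theta(1-\theta)\,\sigma^1\wedge\zeta+\theta^2\zeta^2 .
\]
This is positive when $\kappa=0$. It is also positive for all $\kappa\in[0,1]$ once $\theta$ is small. So all $\omega_{s,t}$ are symplectic if $\kappa$ is supported close enough to $\lambda$.

Moser's method gives a smooth family $\psi_{s,t}$ with $\psi_{0,t}=\mathrm{id}$ and $\psi_{s,t}^*\omega_{s,t}=\omega^1_t$. Let $\rho(t)$ be a cutoff function that equals $1$ near $\lambda$ and is supported where $\kappa=1$. Set
\[
\Phi_t=\chi_1\circ\psi_{1,t}\circ\psi_{\rho(t),t}^{-1},\qquad\text{so that}\qquad\Phi_t^*\omega^2_t=\omega_{\rho(t),t}.
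\]
Where $\rho\ne0$, the family $\omega_{s,t}$ is affine in $s$. Hence every $\Phi_t$ is almost symplectic. Near $\lambda$, the map $\Phi_t=\chi_1$ is induced by $g$. Finally, $\chi_s\circ\psi_{s,a}$ is a symplectic isotopy from $f_a$ to $\Phi_a$. Lemma~\ref{lem:lift} proves Theorem~\ref{thm:extend}(i).

\subsection*{Case II: an interior level with only points of index $2$}
Assume that all fixed points of $M^1$ and $M^2$ at level $\lambda$ have index $2$. We do not assume that their numbers agree.

\emph{Step 1: coordinates.} Open these points. Near level $\lambda$, identify $\overline M{}^i/S^1$ with the product of $Y^i=M^i_\lambda$ and an interval, and denote the reduced forms by $\bar\omega^i_t$. We choose the identification so that $w=z_-z_+/|z_+|\in\C^2$ is a coordinate on a fixed ball around each opened point. All $\bar\omega^i_t$ are standard on these balls.

Let $B^i$ be the complex blowup of $Y^i$ at the centers of the balls, with exceptional spheres $C^i_j$. Write the standard form on $\C^2$ as $d(y\alpha)$, where $y=|v|^2/2$ for $v\in\C^2$ and $\alpha$ is the angular form. Fix a function $k$ with $k'>0$, with $k(y)=y+1$ near $0$, and with $k(y)=y$ for $y\ge2$. If a symplectic form $\nu$ on $Y^i$ is standard on the balls $\{y\le2c\}$, let $\Bl_c\nu$ be the form on $B^i$ obtained by replacing it there by $d(c\,k(y/c)\alpha)$. This local form is K\"ahler. So if $\nu$ tames, or is compatible with, a structure that is standard on these balls, then the same holds for $\Bl_c\nu$ and the lifted structure.

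For $c=\lambda-t>0$, the space $M^i_t$ is the cut of $\overline M{}^i_t$ along $|w|^2/2=c$. The radial substitution $|w|^2/2=c\,k(|v|^2/2c)$ identifies it with $B^i$. Near the exceptional spheres $v=z_-z_+/|z_-|$, so the identification is smooth, also in $t$. It gives
\[
\omega^i_t=\Bl_{\lambda-t}\bar\omega^i_t\qquad(t<\lambda).
\]
Take $a$ close to $\lambda$. Choose $J^i$ on $Y^i$ that is standard on the fixed balls, compatible with $\bar\omega^i_a$, and tamed by $\bar\omega^i_t$ whenever $|t-\lambda|\le\lambda-a$. Its lift $\tilde J^i$ is compatible with $\omega^i_a$ and tamed by all $\omega^i_t$, $t\in[a,\lambda)$.

\emph{Step 2: matching the exceptional spheres.} The class $E=(f_a)_*[C^1_j]$ is exceptional, so it is represented by a $\tilde J^2$-holomorphic cycle. The projection of this cycle to $Y^2$ has $\bar\omega^2_\lambda$-area
\[
\lim_{t\to\lambda}\omega^2_t(E)=\lim_{t\to\lambda}\omega^1_t(C^1_j)=0 .
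\]
Since $\bar\omega^2_\lambda$ tames $J^2$, the cycle lies in $\bigcup_l C^2_l$. As $E\cdot E=-1$, the class $E$ is one of the $[C^2_l]$. By symmetry, $f_a$ matches the two sets of classes. If they are empty, Corollary~\ref{cor:regular} applies and we are done.

By Lemmas~\ref{lem:spheres}(1) and~\ref{lem:nbhd}, $f_a$ is symplectically isotopic to a map that is the identity in the coordinates $v$ near each exceptional sphere. Here we use that $\Symp(S^2)$ and the space of maps $S^2\to\mathrm{Sp}(2,\R)$ are connected. Use this map to identify $B^1=B^2=B$ and $Y^1=Y^2=Y$. Then $\omega^1_a=\omega^2_a$, and all $\bar\omega^i_t$ and $J^i$ are standard on a common union $U$ of small closed balls around the opened points. The classes $[\bar\omega^1_t]$ and $[\bar\omega^2_t]$ are affine in $t$ and agree for $t<\lambda$, so they agree for all $t$.

\emph{Step 3: one path of almost complex structures for all levels.} Join $\tilde J^1$ to $\tilde J^2$ by a generic path $\tilde J_s$ of $\omega^1_a$-compatible structures that are standard over $U$. It descends to a path $J_s$ on $Y$.

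Near the exceptional spheres, $\omega^1_a=d((y+\lambda-a)\alpha)$. Replace the function $y+\lambda-a$, inside $U$, by a function with positive derivative that is a multiple of $y$ near $0$. This gives a symplectic form on $Y$ compatible with every $J_s$. It is joined to $\bar\omega^1_\lambda$ by a segment of symplectic forms, since both tame $J^1$. Proposition~\ref{prop:cone} therefore applies on $B$ and on $Y$ simultaneously:
\begin{equation}\label{eq:cones}
[\omega^1_t]\in\K(\tilde J_s)\quad(a\le t<\lambda),\qquad[\bar\omega^1_\lambda]\in\K(J_s).
\end{equation}
For $s=0,1$ these statements hold by the choice of $J^i$.

\emph{Step 4: forms near the critical level.} By \eqref{eq:cones} and a partition of unity in $s$, there is a smooth path of cohomologous symplectic forms $\nu_s$ from $\bar\omega^1_\lambda$ to $\bar\omega^2_\lambda$, with $\nu_s$ taming $J_s$.

We may assume that $\nu_s$ is standard near the opened points. To see this, let $\gamma_s$ be the radial primitive of $\nu_s$ on $U$. Then $\gamma_s=O(|w|)$, and $\gamma_0=\gamma_1$ is the standard primitive. Given $\eps>0$, choose a cutoff function $\chi$ supported in $U$, equal to $1$ near the centers, with $|w|\,|d\chi|\le\eps$. The form
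\[
d\bigl((1-\chi)\gamma_s+\chi\gamma_0\bigr)=(1-\chi)\nu_s+\chi\nu_0+O(\eps)
\]
still tames $J_s$ for small $\eps$, and we use it in place of $\nu_s$ on $U$.

For small $\delta>0$ and $|t-\lambda|\le\delta$, the forms
\[
\nu_{s,t}=\nu_s+(1-s)(\bar\omega^1_t-\bar\omega^1_\lambda)+s(\bar\omega^2_t-\bar\omega^2_\lambda)
\]
tame $J_s$ and join $\bar\omega^1_t$ to $\bar\omega^2_t$ within one cohomology class. They are standard on a fixed union $U'$ of smaller balls. We take $\delta$ so small that $\{y\le2\delta\}\subset U'$.

\emph{Step 5: the map of orbit spaces.} By \eqref{eq:cones}, Lemma~\ref{lem:square} applies on $[a,\lambda-\delta/2]$ with $J_{s,t}=\tilde J_s$. On $[\lambda-\delta,\lambda)$ we also have the family $\Bl_{\lambda-t}\nu_{s,t}$. Both families tame $\tilde J_s$, so we can combine them by a cutoff function in $t$. We obtain symplectic forms $\omega_{s,t}$ on $B$, for $a\le t<\lambda$, that join $\omega^1_t$ to $\omega^2_t$ within one class. They are constant in $s$ at $t=a$, and equal $\Bl_{\lambda-t}\nu_{s,t}$ for $t$ near $\lambda$.

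Choose smooth primitives of $\partial_s\nu_{s,t}$ that vanish on $U'$. Choose smooth primitives of $\partial_s\omega_{s,t}$ that vanish at $t=a$ and are the pullbacks of the former ones for $t$ near $\lambda$. Moser's method yields symplectomorphisms
\[
\Phi_t\colon(B,\omega^1_t)\to(B,\omega^2_t)\quad(a\le t<\lambda),\qquad
\bar\Phi_t\colon(Y,\bar\omega^1_t)\to(Y,\bar\omega^2_t)\quad(|t-\lambda|\le\delta).
\]
Here $\Phi_a=\mathrm{id}$, each $\bar\Phi_t$ is the identity on $U'$, and $\Phi_t$ is the lift of $\bar\Phi_t$ for $t$ near $\lambda$. Put $\Phi_t=\bar\Phi_t$ for $t\ge\lambda$. The resulting map of orbit spaces is smooth off the fixed points. Near them it is induced by the identity of the local normal form. By Lemma~\ref{lem:lift}, $f$ extends over $[a',\lambda+\delta]$.

\subsection*{Case III: a general interior level}
Assume the hypotheses of Theorem~\ref{thm:extend}(ii). Open all components of index $1$ at level $\lambda$. The resulting manifolds $\widehat M^i$ agree with $M^i$ below $\lambda$. By Case II, $f$ extends to an isomorphism $\hat g\colon\widehat M^1\to\widehat M^2$ over $[a',\lambda+\delta]$.

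The homeomorphism $\hat g_\lambda\colon M^1_\lambda\to M^2_\lambda$ is a symplectomorphism off the points of index $2$. It takes the fixed surfaces $\Sigma$ of $M^1$ to disjoint symplectic surfaces. Their real classes are the $[\beta(\Sigma)]$, as we see by letting $t$ increase to $\lambda$ in the equality $(\hat g_t)_*[\Sigma_t]=[\beta(\Sigma)_t]$. Since the level is unknotted, these surfaces are isotopic to the surfaces $\beta(\Sigma)$ through disjoint symplectic surfaces. The track of the isotopy has dimension three, so after a perturbation it misses the points of index $2$.

Realize this isotopy by Lemma~\ref{lem:nbhd}(1). Then move the image of each isolated point $p$ of index $1$ to $\beta(p)$, within the connected complement of the surfaces and of the points of index $2$. Lift these Hamiltonian isotopies to $\widehat M^2$, with support near level $\lambda$, and compose $\hat g$ with them. Now $\hat g_\lambda$ induces $\beta$. Lemma~\ref{lem:close} gives an isomorphism $M^1\to M^2$ over $[a',\lambda+\delta]$, for a smaller $\delta$, that extends $f$ and induces $\beta$. This completes the proof of Theorem~\ref{thm:extend}.\qed

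\appendix
\section{Proof of the tame inflation lemma}\label{app}

It suffices to find, for each $\eps>0$, a closed form $\tau$ in class $\PD[C]$ with $\tau(v,Jv)\ge-\eps|v|^2$ in a fixed metric. We use a logarithmic cutoff, as in \cite{Mc01,CPP}.

Choose a $J$-invariant complement to $TC$, and identify a neighborhood of $C$ with a disk bundle $\pi$ in it, with radius function $r$. Since $C\cdot C\ge0$, there is a unitary connection whose angular form $\alpha$, normalized to have period $1$, satisfies $d\alpha=-\pi^*\sigma$ with $\sigma\ge0$. For any $r_0,\eps'>0$ there is a nonincreasing function $k(r)$, equal to $1$ near $0$ and to $0$ for $r\ge r_0$, with $|rk'|\le\eps'$. Then
\[
\tau=-d(k\alpha)=-k'\,dr\wedge\alpha+k\,\pi^*\sigma
\]
is a Thom form of $C$. Along $C$, the structure $J$ preserves the horizontal and vertical subspaces. So, with $v_n$ the vertical part of $v$, and with constants independent of $k$,
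\[
\pi^*\sigma(v,Jv)\ge-O(r)|v|^2,\qquad
(2\pi r\,dr\wedge\alpha)(v,Jv)\ge|v_n|^2-O(r)|v_n||v|\ge-O(r^2)|v|^2 .
\]
Hence $\tau(v,Jv)\ge-O(\eps'+r_0)|v|^2$, which proves Lemma~\ref{lem:inflate}.\qed

\end{document}
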